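\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ABG}{\mathsf{ABG}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Positivity and the conjecture of Shang]{Positivity and the conjecture of Shang\\ about free alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shang conjectured that the higher homology of the Allison--Benkart--Gao Lie algebra of a free alternative algebra contains neither the trivial nor the adjoint $\slt$-module. Using computer calculations, Dotsenko showed that this is false for every free alternative superalgebra that has at least two even generators or at least one odd generator. In this note, we give a short proof of his theorem that needs no computer. The conjecture forces a certain integral to vanish, and we show that this is incompatible with the positivity of its weight.
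\end{abstract}

\maketitle

\section*{Introduction}

An algebra is called alternative if it satisfies the identities
\[
(aa)b=a(ab),\qquad (ab)b=a(bb);
\]
associative algebras and the octonions are the basic examples. The dimensions of the homogeneous components of free alternative algebras are known only in a few cases. Following the approach of Kashuba and Mathieu \cite{KM} to free Jordan algebras, Shang \cite{Shang} stated a conjecture that would determine all of them. It concerns the Lie algebra with an $\slt$-action that Allison, Benkart and Gao \cite{ABG} attach to an alternative algebra, and says that, for a free algebra, the trivial and the adjoint $\slt$-modules occur in its homology only in homological degrees zero and one.

Dotsenko \cite[Th.~3.1]{Dot} proved that the conjecture is false as soon as there are two even generators or one odd generator. In the two minimal cases the dimensions are known, by theorems of Artin \cite{Zorn} and of Shestakov and Zhukavets \cite{SZ}. He substitutes them into a product in three variables whose residue the conjecture requires to vanish, expands that product by computer, and finds nonzero terms in degrees $17$ and $10$ respectively. The conjecture of Kashuba and Mathieu was subsequently disproved, also with a computer, by Dotsenko and Hentzel~\cite{DH}.

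We prove the theorem of Dotsenko from the same two dimension formulas, without calculating any coefficient of the residue. Instead, we regard the residue as an integral over a torus that depends analytically on a parameter~$z$. For two even generators, we continue it past the pole $z=1/2$ of the Hilbert series to the point $z=2/3$, where the integrand is visibly positive almost everywhere. For one odd generator, we let $z$ tend to $1$: the integrand is a linear function of $z$ times a positive weight, and the weight, once rescaled, is stationary to first order. This method does not locate the first degree in which the conjecture fails. On the other hand, for two even generators it shows that there are infinitely many such degrees.

The reduction to the two minimal cases is taken from \cite{Dot}. The Euler characteristic identity from which we start, and which we prove again below, is that of \cite[Sec.~4]{Shang} and \cite[Lemma~3.2]{Dot}, and goes back to \cite[Sec.~1.11]{KM}. Writing Euler characteristics as integrals over unitary groups is standard, see for instance \cite{EG}. The exponential form of our weight, and the role of the signs of its coefficients, are familiar from unitary matrix models \cite{AMMPV,Sun}, while our limit $z\to1$ is modelled on the passage from the Macdonald weight to the Jack weight \cite[Sec.~VI.10]{Mac}. To our knowledge, these analytic ideas have not been applied to the conjecture before.

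The note has two sections. Section~\ref{sec:conjecture} fixes the notation and states the conjecture, and Section~\ref{sec:counterexamples} contains the proof.

\section{The Allison--Benkart--Gao construction and the conjecture}\label{sec:conjecture}

The ground field $\Bbbk$ has characteristic zero, and free algebras are taken without unit. Let $A$ be an alternative algebra. Write $L_a$ and $R_a$ for the left and the right multiplication by $a$, and put $D_{a,b}=[L_a,L_b]+[R_a,R_b]+[L_a,R_b]$. Let $\calB(A)$ be the quotient of $\Lambda^2(A)$ by the span of all elements $ab\wedge c+bc\wedge a+ca\wedge b$. The \emph{Allison--Benkart--Gao Lie algebra} (see \cite[Th.~4.13]{ABG} and \cite[Sec.~2]{Shang}) is the space
\[
\ABG(A)=(\slt\otimes A)\oplus\calB(A)
\]
with the bracket
\begin{align*}
[x\otimes a,y\otimes b]&=[x,y]\otimes\tfrac{ab+ba}{2}+\bigl(xy+yx-\tfrac23\tr(xy)I_3\bigr)\otimes\tfrac{ab-ba}{2}\\
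&\qquad+\tfrac13\tr(xy)\,a\wedge b,\\
[a\wedge b,x\otimes c]&=x\otimes D_{a,b}(c),\\
[a\wedge b,c\wedge d]&=D_{a,b}(c)\wedge d+c\wedge D_{a,b}(d).
\end{align*}
The Lie algebra $\slt$ acts on it by derivations, through the adjoint action on the first summand and trivially on the second one, and all this is functorial in $A$. For superalgebras, one inserts signs according to the Koszul rule. The homology of a Lie superalgebra $\frg$ is computed by its Chevalley--Eilenberg complex $\Lambda(\frg)$, which is the exterior algebra of the even part of $\frg$ tensored with the symmetric algebra of the odd part.

Let $V$ be a finite-dimensional superspace, and let $A=\Alt(V)$ be the free alternative superalgebra on $V$. Placing $V$ in degree one makes $A$ and $\frg=\ABG(A)$ positively graded, with finite-dimensional components. We have
\begin{equation}\label{eq:low}
H_0(\frg,\Bbbk)=\Bbbk,\qquad H_1(\frg,\Bbbk)=\frg/[\frg,\frg]\cong\slt\otimes V.
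\end{equation}
Indeed, $[\frg,\frg]$ is an $\slt$-submodule of $(\slt\otimes A^2)\oplus\calB(A)$. It contains the elements $[e_{12}\otimes a,e_{23}\otimes b]=e_{13}\otimes ab$, hence all of $\slt\otimes A^2$, and the brackets $[e_{12}\otimes a,e_{21}\otimes b]$ then show that it contains $\calB(A)$.

The following statement is \cite[Conjecture~1]{Shang}, extended to superalgebras as in \cite{Dot}.

\begin{conjecture}\label{conj}
For $k>1$, neither the trivial nor the adjoint $\slt$-module occurs in $H_k(\ABG(\Alt(V)),\Bbbk)$.
\end{conjecture}

\section{Counterexamples via positivity}\label{sec:counterexamples}

\subsection{The theorem and an integral identity}

Here is the result that we are going to prove.

\begin{theorem}[Dotsenko]\label{th:main}
If $m>1$ or $n>0$, then Conjecture~\ref{conj} is false for
\[
\Alt(x_1,\ldots,x_m\mid y_1,\ldots,y_n),
\]
the free alternative superalgebra on $m$ even and $n$ odd generators.
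\end{theorem}

\begin{proof}
Sending the other generators to zero exhibits $\Alt(x_1,x_2)$ or $\Alt(\varnothing\mid y_1)$ as a retract of this superalgebra. By functoriality, the homology attached to a retract is a direct summand, as an $\slt$-module, of the homology attached to the whole superalgebra. So it is enough to treat these two cases, which we do in Propositions~\ref{prop:even} and~\ref{prop:odd}.
\end{proof}

Both cases rest on one identity. Equip the torus $T=(\mathbb{R}/2\pi\mathbb{Z})^3$ with its Haar probability measure, and put $q_j=e^{i\theta_j}$ for $(\theta_1,\theta_2,\theta_3)\in T$. The characters of the $\slt$-modules that we meet are Laurent polynomials in the ratios $q_j/q_l$ with integer coefficients, so we may view them as functions on $T$, whatever the field $\Bbbk$ is. In particular, the adjoint character is
\[
\chi=2+\sum_{j\ne l}q_j/q_l=|q_1+q_2+q_3|^2-1\ \ge\ -1 .
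\]
For a $2\pi$-periodic function $w$, we define a function on $T$ by
\[
\Pi[w]=w(\theta_1-\theta_2)\,w(\theta_2-\theta_3)\,w(\theta_3-\theta_1).
\]
Finally, $\sdim$ and $\sch$ denote the dimension and the character of the even part minus those of the odd part.

\begin{lemma}\label{lm:integral}
Let $a_r=\sdim\Alt(V)_r$, and suppose that $a(z)=\sum_{r\ge1}a_rz^r$ is a rational function. Let $\Omega$ be the set of complex numbers $z$ with $|z|<1$ such that none of $z,z^2,z^3,\ldots$ is a pole of $a$. For $z\in\Omega$, put
\begin{equation}\label{eq:weight}
w_z(\theta)=|1-e^{i\theta}|^2\exp\Bigl(-2\sum_{k\ge1}a(z^k)\frac{\cos k\theta}{k}\Bigr).
\end{equation}
If Conjecture~\ref{conj} holds for $\Alt(V)$, then
\begin{equation}\label{eq:integral}
\int_T(\chi+a_1z)\,\Pi[w_z]=0\qquad\text{for all }z\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
We first treat $z$ as a formal variable. Let $\frg=\ABG(\Alt(V))$, and consider the Euler characteristic
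\[
\Phi=\sum_{k,r\ge0}(-1)^kz^r\sch\Lambda^k(\frg)_r .
\]
A basis vector of $\frg$ of degree $r$ and weight $q$ contributes to $\Phi$ the factor $1-z^rq$ if it is even, and the factor $(1-z^rq)^{-1}$ if it is odd. The vectors of zero weight together contribute a series $c(z)\in1+z\mathbb{Z}[[z]]$, so
\[
\Phi=c(z)\prod_{j\ne l}\prod_{r\ge1}(1-z^rq_j/q_l)^{a_r}
=c(z)\exp\Bigl(-\sum_{j\ne l}\sum_{k\ge1}a(z^k)\frac{(q_j/q_l)^k}{k}\Bigr).
\]
In other words, $\Phi\Delta=c(z)\Pi[w_z]$, where $\Delta=\prod_{j<l}|1-q_j/q_l|^2$.

The complex $\Lambda(\frg)$ is finite-dimensional in each degree $r$, so $\Phi$ is also the Euler characteristic of its homology. By \eqref{eq:low} and the conjecture, the trivial and the adjoint characters occur in $\Phi$ with the coefficients $1$ and $-a_1z$. By the Weyl integration formula \cite[\S26.2]{FH}, this means that
\[
\frac16\int_T\Phi\Delta=1,\qquad \frac16\int_T\chi\,\Phi\Delta=-a_1z .
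\]
Hence $\int_T(\chi+a_1z)\Phi\Delta=0$. Dividing by $c(z)$, we obtain \eqref{eq:integral} as an identity of formal power series.

Now fix $0<\rho<1$. Since $a(z)=O(z)$ near zero, there is a constant $C$ such that, for all large $k$, the function $a(z^k)$ is holomorphic and bounded by $C\rho^k$ on the disc $|z|\le\rho$. Thus $\Omega$ omits only finitely many points of each such disc, and is therefore a connected open set containing zero. The same bound shows that the series in \eqref{eq:weight} converges uniformly in $\theta$ and locally uniformly in $z\in\Omega$. So the integral in \eqref{eq:integral} is a holomorphic function on $\Omega$ with zero Taylor series at the origin, and it vanishes identically.
\end{proof}

\subsection{The conjecture fails for two even generators}

\begin{proposition}\label{prop:even}
Conjecture~\ref{conj} is false for $\Alt(x_1,x_2)$.
\end{proposition}

\begin{proof}
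By Artin's theorem \cite{Zorn}, an alternative algebra with two generators is associative. Hence $a_r=2^r$ and $a(z)=2z/(1-2z)$. No power of $2/3$ equals $1/2$, so $2/3\in\Omega$. At $z=2/3$ the exponent in \eqref{eq:weight} is real, so $\Pi[w_z]>0$ almost everywhere, while $\chi+2z\ge1/3$. The integral in \eqref{eq:integral} is therefore positive, and Lemma~\ref{lm:integral} applies.
\end{proof}

\subsection{The conjecture fails for one odd generator}

\begin{proposition}\label{prop:odd}
Conjecture~\ref{conj} is false for $\Alt(\varnothing\mid y_1)$.
\end{proposition}

\begin{proof}
Shestakov and Zhukavets \cite[Cor.~5.2]{SZ} showed that the dimensions $d_r=\dim\Alt(\varnothing\mid y_1)_r$ are $d_1=d_2=1$, $d_3=2$ and, for $r>3$,
\[
d_r=\begin{cases}
2(r-3)+1,& r\equiv0,3\pmod 4,\\
2(r-3),& r\equiv1,2\pmod 4.
\end{cases}
\]
Since $a_r=(-1)^rd_r$, this gives
\[
a(z)=-z+z^2-z^3+\frac{2z^4}{(1+z)^2}-\frac{z^3}{(1+z)(1+z^2)} .
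\]
All we need from this formula is that $a$ is rational, has no poles on $[0,1]$, and satisfies $a_1=-1$ and $a(1)=-3/4$. It follows that the function
\[
g(s)=\frac{a(e^{-s})+3/4}{s}
\]
is smooth on $[0,\infty)$, and that $g(s)\to0$ and $g''(s)=O(s^{-3})$ as $s\to\infty$.

Let $z=e^{-\eps}\in\Omega$, where $0<\eps\le1$, and put
\[
u_\eps(\theta)=e^{-\eps g(0)}w_z(\theta),\qquad u(\theta)=|1-e^{i\theta}|^{1/2}.
\]
We claim that, with constants independent of $\eps$ and $\theta$,
\begin{equation}\label{eq:estimate}
u_\eps(\theta)-u(\theta)=
\begin{cases}
O(\eps^2|\theta|^{-3/2}),&\eps\le|\theta|\le\pi,\\
O(\eps^{1/2}),&|\theta|\le\eps .
\end{cases}
\end{equation}

For the first estimate, substitute $a(z^k)/k=\eps g(k\eps)-3/(4k)$ into \eqref{eq:weight} and use $\sum_{k\ge1}\cos(k\theta)/k=-\log|1-e^{i\theta}|$. For $0<|\theta|\le\pi$, we get
\[
u_\eps(\theta)=u(\theta)\,e^{-\eps S},\quad\text{where}\quad
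S=\lim_{N\to\infty}\sum_{|k|\le N}g_ke^{ik\theta},\quad g_k=g(|k|\eps).
\]
We sum by parts twice, as is customary for cosine series \cite[Ch.~V]{Zyg}. Since $g_k\to0$, there are no boundary terms, and
\[
(2\cos\theta-2)\,S=\sum_{k\in\mathbb{Z}}(g_{k+1}-2g_k+g_{k-1})\,e^{ik\theta}.
\]
The term with $k=0$ is $2(g(\eps)-g(0))=O(\eps)$. For $k\ge1$, the terms with indices $\pm k$ are each at most $\eps\int_{(k-1)\eps}^{(k+1)\eps}|g''|$ in absolute value. As $g''$ is integrable, the whole sum is $O(\eps)$. Thus $\eps S=O(\eps^2/\theta^2)$, and so $e^{-\eps S}-1=O(\eps^2/\theta^2)$ for $\eps\le|\theta|\le\pi$. Since $u(\theta)\le|\theta|^{1/2}$, the first estimate follows. In particular, $u_\eps(\eps)=O(\eps^{1/2})$.

For the second estimate, choose $C$ with $|a(t)|\le Ct$ on $[0,1]$. The exponent in \eqref{eq:weight} is even in $\theta$, and its derivative in $\theta$ is bounded by $2C\sum_{k\ge1}e^{-k\eps}\le2C/\eps$. For $|\theta|\le\eps$ we also have $|1-e^{i\theta}|\le|1-e^{i\eps}|$, so
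\[
0\le u_\eps(\theta)\le e^{2C}u_\eps(\eps)=O(\eps^{1/2}).
\]
As $0\le u(\theta)\le\eps^{1/2}$ in this range, \eqref{eq:estimate} is proved.

By \eqref{eq:estimate}, the functions $u_\eps$ are uniformly bounded, and $\int_{-\pi}^{\pi}|u_\eps-u|=O(\eps^{3/2})$. Replacing the three factors one at a time, we find that
\[
\int_T\bigl|\Pi[u_\eps]-\Pi[u]\bigr|=O(\eps^{3/2}).
\]
If the conjecture were true, Lemma~\ref{lm:integral} would give $\int_T(\chi-e^{-\eps})\Pi[u_\eps]=0$, and hence
\[
\int_T\chi\,\Pi[u]-e^{-\eps}\int_T\Pi[u]=O(\eps^{3/2}).
\]
The left hand side is a smooth function of $\eps$, so its derivative at $\eps=0$ would have to vanish. But this derivative is $\int_T\Pi[u]>0$.
\end{proof}

The proof of Theorem~\ref{th:main} is now complete. We end with a by-product of the method.

\begin{remark}
For $\Alt(x_1,x_2)$, and so whenever $m>1$, the trivial and the adjoint components of the homology have infinite total dimension. Otherwise, the coefficients of the trivial and the adjoint characters in $\Phi$ would be polynomials $P$ and $Q$ with $P(0)=1$, and the proof of Lemma~\ref{lm:integral} would give $\int_T(P\chi-Q)\Pi[w_z]=0$ on $\Omega$. For real $z\ne1/2$ close to $1/2$, the rational function $Q/P$ would then be the mean value of $\chi$ with respect to the weight $\Pi[w_z]$. This weight is $\Delta\,e^{-a(z)(\chi-2)}$ times a function that stays between two positive constants. As $z$ tends to $1/2$ from the left, $a(z)\to+\infty$, so the mean value tends to $\min\chi=-1$. From the right, $a(z)\to-\infty$, so it tends to $\max\chi=8$. A rational function cannot have such a jump.
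\end{remark}

\begin{thebibliography}{99}

\bibitem{AMMPV} O.~Aharony, J.~Marsano, S.~Minwalla, K.~Papadodimas, and M.~Van Raamsdonk, \emph{The Hagedorn/deconfinement phase transition in weakly coupled large $N$ gauge theories}, Adv. Theor. Math. Phys. \textbf{8} (2004), 603--696.

\bibitem{ABG} B.~Allison, G.~Benkart, and Y.~Gao, \emph{Central extensions of Lie algebras graded by finite root systems}, Math. Ann. \textbf{316} (2000), 499--527.

\bibitem{Dot} V.~Dotsenko, \emph{On the conjecture of Shang about free alternative algebras}, arXiv:2503.16074.

\bibitem{DH} V.~Dotsenko and I.~R.~Hentzel, \emph{On the conjecture of Kashuba and Mathieu about free Jordan algebras}, arXiv:2507.00437.

\bibitem{EG} P.~Etingof and V.~Ginzburg, \emph{Noncommutative complete intersections and matrix integrals}, Pure Appl. Math. Q. \textbf{3} (2007), 107--151.

\bibitem{FH} W.~Fulton and J.~Harris, \emph{Representation theory. A first course}, Graduate Texts in Mathematics, vol.~129, Springer, 1991.

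\bibitem{KM} I.~Kashuba and O.~Mathieu, \emph{On the free Jordan algebras}, Adv. Math. \textbf{383} (2021), Paper No.~107690.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Shang} S.~Shang, \emph{Allison--Benkart--Gao functor and the cyclicity of free alternative functors}, arXiv:2312.16369.

\bibitem{SZ} I.~Shestakov and N.~Zhukavets, \emph{The free alternative superalgebra on one odd generator}, Internat. J. Algebra Comput. \textbf{17} (2007), 1215--1247.

\bibitem{Sun} B.~Sundborg, \emph{The Hagedorn transition, deconfinement and $\mathcal{N}=4$ SYM theory}, Nuclear Phys. B \textbf{573} (2000), 349--363.

\bibitem{Zorn} M.~Zorn, \emph{Theorie der alternativen Ringe}, Abh. Math. Sem. Univ. Hamburg \textbf{8} (1931), 123--147.

\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric series}, vol.~I, 2nd ed., Cambridge University Press, 1959.

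\end{thebibliography}

\end{document}
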